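\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\distr}{distr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\title{A Simpler Proof that Typical Eigenvector Processes\\ on Trees of Finite Cone Type are Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

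\begin{document}
\maketitle

\begin{abstract}
Dembo and McKenzie showed that on the universal cover of a configuration model with finitely many vertex types, a typical process whose covariance is the imaginary part of the Green's function must be the Gaussian wave. We give a simpler, self-contained proof. Adding noise through a matrix exponential, whose determinant is read off from a trace, gives an inequality between the information carried by stars and by edges. The reverse inequality holds because a star contains its edges. The case of equality reduces to a comparison of $2\times2$ matrices and Liouville's theorem.
\end{abstract}

\section{Introduction}

Berry \cite{Berry} predicted that eigenfunctions of a chaotic system look locally like a Gaussian field. Backhausz and Szegedy \cite{BS19} proved a version of this for the almost eigenvectors of random regular graphs, by classifying the processes on the regular tree that can arise as their local limits. Dembo and McKenzie \cite{DM} extended the classification to trees of finite cone type, and applied it to random lifts and biregular graphs. This paper gives a new proof of their main theorem. We begin with the model.

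\begin{dfn}
A square matrix $\bd$ of nonnegative integers is an \emph{expanding degree matrix} if it is irreducible, every row sum is at least $2$, some row sum is at least $3$, and $q_i\bd_{ij}=q_j\bd_{ji}$ for a positive probability vector $q$. Its indices are called \emph{types}. We write $\cG(N,\bd)$ for the uniformly random simple graph on $\bigsqcup_iV_i$, with $|V_i|=q_iN$, in which each vertex of $V_i$ has $\bd_{ij}$ neighbors in $V_j$. Its universal cover is $\cT=\cT_\bd$.
\end{dfn}

The condition involving $q$ is necessary for such graphs to exist, and $N$ always runs over values for which they do. Vertices of $\cT$ keep their types, and all automorphisms and covering maps preserve types.

Let $A$ be the adjacency operator of $\cT$ and $G(z)=(A-z)^{-1}$ its Green's function. Let $G^{(x)}$ be the Green's function after the vertex $x$ is deleted. Values at a real point $\lambda$ are limits along $\lambda+\ri\eta$ as $\eta\downarrow0$. As in \cite{DM}, the condition $\lambda\in\spec(A)\setminus\fD_\bd$ means that for every directed edge $(x,y)$ the limits $G_{xx}(\lambda)$ and
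\[
\zeta_{xy}:=G^{(x)}_{yy}(\lambda)
\]
are finite, and $\Im\zeta_{xy}>0$. This excludes only a finite subset $\fD_\bd$ of the spectrum.

\begin{dfn}
An \emph{eigenvector process} at $\lambda$ is a centered, automorphism invariant, real process $\Phi$ on the vertices of $\cT$ with $\bE[\Phi_x\Phi_y]=\Im G_{xy}(\lambda)$ for all $x,y$. The \emph{Gaussian wave} $\Psi$ is the Gaussian one.
\end{dfn}

Given a labeling $f$ of the vertices or directed edges of a finite graph, choose a uniform vertex and pull $f$ back by a uniformly random covering map that sends a root $o\in\cT$ of the same type to that vertex. We denote by $\distr^*(f)$ the joint law of the type of $o$ and the resulting labeling of $\cT$. An invariant process is viewed as a law of this kind by giving $o$ type $i$ with probability $q_i$.

\begin{dfn}
A process is \emph{typical} if, along some increasing sequence of $N$, the graphs $\cG(N,\bd)$ almost surely admit labelings $f_N$ such that $\distr^*(f_N)$ converges weakly to it.
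\end{dfn}

\begin{thm}[{\cite[Theorem 1.11]{DM}}]\label{thm:main}
Let $\bd$ be an expanding degree matrix and let $\lambda\in\spec(A)\setminus\fD_\bd$. An eigenvector process at $\lambda$ is typical if and only if it is the Gaussian wave.
\end{thm}

Types have to be retained in these definitions. Otherwise the eigenvector $(3,-1,-1,-1)$ of $K_4$, which survives in every lift, would give a counterexample after rescaling. The applications to finite graphs in \cite{DM} are deduced from Theorem~\ref{thm:main} by a separate argument, which we do not revisit.

\subsection{Key information inequality}

We keep the plan of \cite{BS19,DM}. A count of graphs gives an inequality between stars and edges, Gaussian smoothing gives the opposite inequality, and equality forces the process to be Gaussian. We carry it out with the mutual information between $\Phi$ and $\Phi+\Psi$, which needs no smoothness of $\Phi$. Two steps are, to our knowledge, new.

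The first is the choice of noise. We apply $\re^{p(W)}$ to i.i.d.\ Gaussians on the directed edges, where $W$ is a weighted non-backtracking matrix and $p$ is a polynomial with $p(0)=0$. Since $\det\re^{p(W)}=\re^{\tr p(W)}$, the entropy of this noise is immediate on any graph with few short cycles. This replaces the comparison of covariance determinants in \cite[Section 9]{BS19} and \cite[Section 4]{DM}. By contrast, the quantitative version for regular graphs due to He, Huang and Wang \cite{HHW} uses noise with covariance $\Im G$ and controls its entropy by a local law.

The second is the case of equality. In \cite[Section 5]{DM} this takes an independence dichotomy from \cite{BS19}, the Darmois--Skitovich theorem, a case analysis over two kinds of edges and two kinds of vertices, and the entropy power inequality. We need none of these. We show that the Jacobian of the posterior mean has the same trace on all edges, and apply Liouville's theorem.

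The other ingredients are adapted from earlier work. The count in Lemma~\ref{lem:count} is the star--edge bound of \cite{BS18}, whose relatives appear in \cite{Bowen,BC,BBS}. The variables $u_b$ and the matrix $W$ are normalized forms of those in \cite{Ana,AS}, and the orthogonality of the $u_b$ is used in \cite[Section 5]{DM}. Our comparison of estimation errors is a form of the Fisher information comparison in \cite{BS19,DM}; see also \cite{CC}. The induction on the radius is a variant of \cite[Lemma 10.1]{BS19}, and the typicality of $\Psi$ is shown as in \cite{HV,DM}. Beyond textbook facts, the proof quotes only the I-MMSE formula \eqref{eq:immse}, R\'enyi's limit \eqref{eq:renyi}, and the fact that the configuration model is simple with probability bounded below.

\section{Preliminaries}

\subsection{Notation and conventions}

We fix $\bd$ and $\lambda$ as in Theorem~\ref{thm:main}, and always take $\Psi$ independent of $\Phi$. Shannon entropy is $\bH$ and differential entropy is $\bD$. A \emph{standard} complex Gaussian has independent $\mathcal N(0,1)$ real and imaginary parts.

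The reversal of a directed edge $b=(x,y)$ is $\bar b$. We write $b\to b'$ if $b'=(y,w)$ with $w\ne x$, and $\partial_kb$ for the set of edges reached from $b$ in exactly $k$ such steps. For $k\ge1$ these are the \emph{descendants} of $b$. The \emph{$k$-cone} of $b$ is the subtree formed by $\partial_0b\cup\dots\cup\partial_kb$.

Let $C_o$ be the star at $o$, and $e_{oy}$ the edge joining $o$ and $y$. A \emph{ball} is one of the $k$-neighborhoods $B_k(C_o)$ or $B_k(e)$, with $k\ge0$. The first is the union of the $k$-cones of $(o,y)$ over $y\sim o$. The second is the union of the $k$-cones of the two orientations of $e$, which overlap in $e$. For a ball $\Gamma$, let $\vec E(\Gamma)$ be its set of directed edges and $\partial\Gamma$ the set of those that point to a leaf of $\Gamma$. Thus $\partial\Gamma$ is the disjoint union of the sets $\partial_kb$ over its cones.

For an automorphism invariant function $\Theta$ of balls, put
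\[
\Delta_k(\Theta):=\bE_o\Big[\Theta(B_k(C_o))-\frac12\sum_{y\sim o}\Theta(B_k(e_{oy}))\Big],
\]
where $\bE_o$ averages over the type of the root. If $a(b)$ depends only on the types of the ends of $b$, then $q_i\bd_{ij}=q_j\bd_{ji}$ gives
\begin{equation}\label{eq:reverse}
\bE_o\sum_{y\sim o}a(o,y)=\bE_o\sum_{y\sim o}a(y,o).
\end{equation}
So $\Delta_k(\Theta)=0$ whenever $\Theta$ is a sum of one term for each cone of the ball. Allowing for the overlap in $e$, and writing $\bar d$ for the average degree, we obtain
\begin{equation}\label{eq:cones}
\Delta_k(|\partial\Gamma|)=0,\qquad
\Delta_k\Big(\sum_{b\in\vec E(\Gamma)}a(b)\Big)=\bE_o\sum_{y\sim o}a(o,y),\qquad
\Delta_k(|\vec E(\Gamma)|)=\bar d.
\end{equation}

A \emph{solution} on a ball, or on $\cT$, is a function $\phi$ with $\sum_{y\sim x}\phi_y=\lambda\phi_x$ at each vertex $x$ that is not a leaf. Since $(A-\lambda)\Im G(\lambda)=0$, every eigenvector process is almost surely a solution on $\cT$. For $b=(x,y)$, define
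\[
u_b(\phi):=\frac{\phi_y+\zeta_b\phi_x}{\sqrt{\Im\zeta_b}},\qquad
W_{bb'}:=-\zeta_b\sqrt{\frac{\Im\zeta_{b'}}{\Im\zeta_b}}\;\mathbf 1_{\{b\to b'\}}.
\]
As $\zeta_b$ depends only on types, these also make sense on $\cG(N,\bd)$. The norm of $W$ is bounded uniformly in the graph. The next lemma, proved in Appendix~\ref{app:green}, collects what we use about the Green's function.

\begin{lemma}\label{lem:basis}
Let $\Gamma$ be a ball.
\begin{enumerate}
\item[(1)] We have $\sum_{b'}|W_{bb'}|^2=1$. If $\phi$ is a solution on $\Gamma$ and $b\in\vec E(\Gamma)\setminus\partial\Gamma$, then $u_b(\phi)=\sum_{b'}W_{bb'}u_{b'}(\phi)$.
\item[(2)] The random variables $u_b(\Psi)$, $b\in\partial\Gamma$, are orthonormal in complex $L^2$.
\item[(3)] The map $u_{\partial\Gamma}=(u_b)_{b\in\partial\Gamma}$ is a bijection from the complex solutions on $\Gamma$ to $\bC^{\partial\Gamma}$. The real solutions have dimension $|\partial\Gamma|$, and $\Psi_\Gamma$ is a nondegenerate Gaussian on them.
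\item[(4)] For $k\ge1$, the restrictions of $\Psi$ to the balls $B_k(e_{oy})$, $y\sim o$, are conditionally independent given its restriction to $B_{k-1}(C_o)$.
\end{enumerate}
\end{lemma}

Our basic quantity is the mutual information between $\Phi_\Gamma$ and $\Phi_\Gamma+\Psi_\Gamma$, that is,
\[
I(\Gamma):=\bD(\Phi_\Gamma+\Psi_\Gamma)-\bD(\Psi_\Gamma),
\]
with entropies taken on the space of real solutions. If $\Psi'$ is a further independent Gaussian wave, then by (2) the vector $\xi=u_{\partial\Gamma}(\Psi+\ri\Psi')$ has i.i.d.\ standard complex entries. By (3), for any $t>0$,
\begin{equation}\label{eq:channel}
\text{observing }\ \sqrt t\,u_{\partial\Gamma}(\Phi)+\xi\ \text{ is the same as observing }\ \big(\sqrt t\,\Phi_\Gamma+\Psi_\Gamma,\ \Psi'_\Gamma\big).
\end{equation}
The component $\Psi'_\Gamma$ is independent of $(\Phi,\Psi)$. Hence $I(\Gamma)$ is also the mutual information between $u_{\partial\Gamma}(\Phi)$ and $u_{\partial\Gamma}(\Phi)+\xi$.

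\subsection{Proof of Theorem \ref{thm:main}}

The theorem follows from two propositions about an eigenvector process $\Phi$. The first is proved in Sections~\ref{sec:count} and~\ref{sec:noise}, and the second in Section~\ref{sec:equality}.

\begin{prop}\label{prop:ineq}
If $\Phi$ is typical, then $\Delta_k(I)\ge0$ for every $k\ge0$.
\end{prop}

\begin{prop}\label{prop:edge}
If $\Delta_0(I)\ge0$, then $\Phi_e$ is Gaussian for every edge $e$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Gaussian wave is typical by Lemma~\ref{lem:exists}. Conversely, let $\Phi$ be typical, and let $R(\Gamma)\ge0$ be the relative entropy of $\Phi_\Gamma+\Psi_\Gamma$ with respect to $\sqrt2\,\Psi_\Gamma$. These vectors have the same mean and covariance, so
\[
R(\Gamma)=\bD(\sqrt2\,\Psi_\Gamma)-\bD(\Phi_\Gamma+\Psi_\Gamma)=\tfrac12|\partial\Gamma|\log2-I(\Gamma)<\infty.
\]
Proposition~\ref{prop:ineq} and \eqref{eq:cones} give
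\begin{equation}\label{eq:R}
\bE_oR(B_k(C_o))\le\frac12\,\bE_o\sum_{y\sim o}R(B_k(e_{oy})).
\end{equation}

We show by induction on $k$ that $R(B_k(C_o))=0$ for all $o$. For $k=0$, the right side of \eqref{eq:R} vanishes by Proposition~\ref{prop:edge}. For $k\ge1$, the two laws agree on $B_{k-1}(C_o)$ by induction. Conditionally on the values there, the Gaussian law is a product over $y\sim o$ by Lemma~\ref{lem:basis}(4). Relative entropy with respect to a product measure is superadditive, so the chain rule gives
\[
R(B_k(C_o))\ge\sum_{y\sim o}R(B_k(e_{oy})).
\]
Together with \eqref{eq:R}, this forces all these terms to vanish.

Thus $\Phi+\Psi$ has the law of $\sqrt2\,\Psi$. Dividing characteristic functions shows that $\Phi$ has the law of $\Psi$.
\end{proof}

\section{Counting labeled graphs}\label{sec:count}

We use the configuration model. Each vertex of $V_i$ has $\bd_{ij}$ half-edges aimed at $V_j$, so there are $n_{ij}=Nq_i\bd_{ij}$ of these in all. A \emph{pairing} matches them with the half-edges of $V_j$ aimed at $V_i$, for all $i,j$. Let $M_N$ be the number of pairings. Once a pairing is given, we identify the $\bar dN$ half-edges with the directed edges.

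In this section, $\omega$ is uniform on a set of at least $cM_N$ pairings, all giving simple graphs, where $c>0$ is fixed. Further, $X^N$ is a random labeling of the half-edges such that $\distr^*(X^N)$ converges in probability to an invariant process $X$ on the directed edges of $\cT$. We write $X_\Gamma$ for the labels on $\vec E(\Gamma)$.

\begin{lemma}\label{lem:count}
If the labels lie in a fixed finite set, then $\limsup\frac1N\bH(X^N\mid\omega)\le\Delta_k(\bH(X_\Gamma))$.
\end{lemma}

\begin{proof}
Let $K_b$ be the isomorphism class of the $k$-cone of $b$ in the universal cover, rooted at $b$, with its types and with the labels on both orientations of each edge. Let $K=(K_b)_b$ be the list of these classes over all half-edges. It is a function of $(\omega,X^N)$ and determines $X^N$, so
\begin{equation}\label{eq:chain}
\bH(X^N\mid\omega)=\bH(K)+\bH(\omega\mid K)-\bH(\omega).
\end{equation}
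Group the entries of $K$ by vertex, and average over the vertices of each type and the orderings of their half-edges. Subadditivity and concavity of entropy give
\[
\bH(K)\le N\,\bE_o\bH\big((K_{oy})_{y\sim o}\big)+o(N),
\]
where the classes on the right are those of $X$.

Give $b$ the color $(K_b,K_{\bar b})$. The class $K_{\bar b}$ can be read off from the classes of the half-edges at the same vertex as $b$, so the colors are functions of $K$. The pairing $\omega$ matches each color with its reverse. Let $n_\alpha$ be the number of half-edges of color $\alpha$. The number of pairings that match in this way has a factor $n_\alpha!$ for each pair of distinct, mutually reversed colors, and a factor $(n_\alpha-1)!!$ for each symmetric color. By Stirling's formula it is $N^{O(1)}\prod_\alpha(n_\alpha/\re)^{n_\alpha/2}$. In the same way, $M_N=N^{O(1)}\prod_{i,j}(n_{ij}/\re)^{n_{ij}/2}$.

Let $\nu_{ij}$ be the empirical law of the colors of the half-edges from $V_i$ to $V_j$. It converges in probability. Since $\bH(\omega)\ge\log(cM_N)$,
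\[
\bH(\omega\mid K)-\bH(\omega)\le-\frac12\sum_{i,j}n_{ij}\,\bE\,\bH(\nu_{ij})+O(\log N)
=-\frac N2\,\bE_o\sum_{y\sim o}\bH(K_{oy},K_{yo})+o(N).
\]
Inserting both bounds in \eqref{eq:chain} proves the lemma with the classes of the cones of $\Gamma$ in place of $X_\Gamma$.

Automorphisms act separately on the cones of a ball. So, given their classes, the labelings of the cones are independent and uniform in those classes. Passing from the classes to $X_\Gamma$ therefore adds to the entropy one term $\bE\log|K_b|$ for each cone, where $|K_b|$ is the number of labelings in the class. This does not change $\Delta_k$.
\end{proof}

\begin{lemma}\label{lem:diff}
Suppose that the labels are complex, that $\bE\sum_b|X^N_b|^2=O(N)$, and that $\bD(X^N\mid\omega)$ and all $\bD(X_\Gamma)$ are finite. Then $\limsup\frac1N\bD(X^N\mid\omega)\le\Delta_k(\bD(X_\Gamma))$.
\end{lemma}

\begin{proof}
Apply $s\mapsto\frac12+\frac1\pi\arctan s$ to the real and imaginary parts of every label. The log-Jacobian $j$ of this map on $\bC$ is continuous and grows logarithmically. By the moment bound, the left side changes by $\bE_o\sum_{y\sim o}\bE\,j(X_{oy})$. By \eqref{eq:cones}, so does the right side. We may therefore assume that the labels lie in the unit square.

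R\'enyi \cite{Renyi} showed that a random vector $Z\in[0,1)^m$ with finite differential entropy satisfies
\begin{equation}\label{eq:renyi}
\bH(\lfloor aZ\rfloor)-m\log a\longrightarrow\bD(Z)\qquad\text{as the integer }a\to\infty.
\end{equation}
The left side is always at least $\bD(Z)$, because the uniform law maximizes entropy on each cell. Since $X_b$ has a density, Lemma~\ref{lem:count} applies to the rounded labels. With \eqref{eq:cones} it gives
\[
\limsup\frac1N\bD(X^N\mid\omega)\le\Delta_k\big(\bH(\lfloor aX_\Gamma\rfloor)\big)-2\bar d\log a
=\Delta_k\big(\bH(\lfloor aX_\Gamma\rfloor)-2|\vec E(\Gamma)|\log a\big).
\]
Now let $a\to\infty$.
\end{proof}

\section{Entropy of the noisy process}\label{sec:noise}

For a power series $F=\sum F_mz^m$, write $\|F\|^2=\sum|F_m|^2$. Given $\epsilon>0$, we choose a polynomial $p$ such that
\begin{equation}\label{eq:F}
p(0)=0,\qquad F:=\re^{p},\qquad \|(1-z)F\|^2\le\re^\epsilon.
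\end{equation}
As in Szeg\H{o}'s prediction theory, we can take $p=\sum_{m=1}^\ell(rz)^m/m$, with $r<1$ close to $1$ and then $\ell$ large. Indeed, $F\to1/(1-rz)$ uniformly on the unit circle as $\ell\to\infty$, and $\|(1-z)/(1-rz)\|^2=2/(1+r)$. Set $\sigma=1/\|F\|$, and let $h=\log(2\pi\re\sigma^2)$ be the entropy of $\sigma$ times a standard complex Gaussian.

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
By Lemma~\ref{lem:models}, we can take $\omega$ as in Section~\ref{sec:count}, with $o(N)$ cycles of each fixed length, and vertex labelings $f_\omega$ that converge to $\Phi$ and have $\sum_vf_\omega(v)^2=O(N)$. On the finite graph and on $\cT$ respectively, define
\[
X^N=u(f_\omega)+\sigma F(W)\xi,\qquad X=u(\Phi)+\sigma F(W)\xi.
\]
Here $\xi$ consists of fresh i.i.d.\ standard complex Gaussians on the directed edges. Then $\bE\sum_b|X_b^N|^2=O(N)$, and $\distr^*(X^N)$ converges in probability to $X$ by Lemma~\ref{lem:lln}. We compute the two sides of Lemma~\ref{lem:diff}.

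\medskip\noindent\emph{On the finite graph.}
For $m\ge1$, the entry $(W^m)_{bb}$ vanishes unless $b$ lies on a closed non-backtracking walk of length $m$. As $p(0)=0$, it follows that $\log|\det F(W)|=\Re\tr p(W)=o(N)$. Given $\omega$, the vector $X^N$ is an affine image of $\xi$, so
\begin{equation}\label{eq:global}
\bD(X^N\mid\omega)=\bar dNh+2\,\bE\log|\det F(W)|=\bar dNh+o(N).
\end{equation}

\medskip\noindent\emph{On the tree.}
By Lemma~\ref{lem:basis}(1), $(W^m\xi)_b$ is a combination of the $\xi_{b'}$, $b'\in\partial_mb$, with a unit vector of coefficients. For fixed $b$, these variables are therefore i.i.d.\ standard as $m$ varies. Hence $\sigma(F(W)\xi)_b$ is standard, and it involves $\xi$ only at $b$ and its descendants. These sets are disjoint for distinct $b\in\partial\Gamma$. So $X_{\partial\Gamma}$ is $u_{\partial\Gamma}(\Phi)$ plus i.i.d.\ standard noise, and \eqref{eq:channel} gives
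\[
\bD(X_{\partial\Gamma})=I(\Gamma)+|\partial\Gamma|\log(2\pi\re).
\]

For the remaining $b\in\vec E(\Gamma)$, replace $X_b$ by
\[
\iota_b:=X_b-(WX)_b=\sigma\big((1-W)F(W)\xi\big)_b,
\]
where $\Phi$ drops out by Lemma~\ref{lem:basis}(1). List these edges so that each comes after its descendants. The change of variables from $X_\Gamma$ to $(X_{\partial\Gamma},(\iota_b))$ is then triangular with unit diagonal, and so preserves entropy.

The entropy of $\iota_b$, given $X_{\partial\Gamma}$ and the earlier $\iota_{b'}$, lies in $[h,h+\epsilon]$. It is at most $\bD(\iota_b)\le h+\epsilon$ by \eqref{eq:F}. It is at least $h$ because $F(0)=1$, so that $\xi_b$ is independent of $\iota_b-\sigma\xi_b$ together with all the conditioning variables. By the chain rule,
\begin{equation}\label{eq:local}
\bD(X_\Gamma)=I(\Gamma)+|\partial\Gamma|\log(2\pi\re)+\big(|\vec E(\Gamma)|-|\partial\Gamma|\big)(h+\theta_\Gamma\epsilon),\qquad\theta_\Gamma\in[0,1].
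\end{equation}

Combining Lemma~\ref{lem:diff} with \eqref{eq:global}, \eqref{eq:local} and \eqref{eq:cones}, we get
\[
\bar dh\le\Delta_k(I)+\bar dh+C\epsilon,
\]
where $C$ depends only on $k$ and $\bd$. The terms $\bar dh$ cancel, and $\epsilon$ is arbitrary.
\end{proof}

\section{Equality in the information inequality}\label{sec:equality}

We prove Proposition~\ref{prop:edge} in three steps. All solutions in this section are real. We use the I-MMSE formula \cite[Theorem 2]{GSV}. It states that if $Z\in\bR^m$ is square integrable and $\xi$ is an independent standard Gaussian vector, then the mutual information between $Z$ and $Z+\xi$ equals
\begin{equation}\label{eq:immse}
\frac12\int_0^1\bE\big|Z-\bE[Z\mid\sqrt t\,Z+\xi]\big|^2\,\rd t.
\end{equation}

\subsubsection*{A star predicts no better than an edge}

Let $Y=\sqrt t\,\Phi+\Psi$, and let $m_b(\Gamma,t)$ be the mean square error of $\bE[u_b(\Phi)\mid Y_\Gamma]$ as an estimate of $u_b(\Phi)$. By \eqref{eq:channel} and \eqref{eq:immse}, $I(\Gamma)=\frac12\int_0^1\sum_{b\in\partial\Gamma}m_b(\Gamma,t)\,\rd t$. The boundary of $C_o$ consists of the edges $(o,y)$, and the boundary of an edge consists of its two orientations. So \eqref{eq:reverse} gives
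\[
\Delta_0(I)=\frac12\int_0^1\bE_o\sum_{y\sim o}\big[m_{oy}(C_o,t)-m_{oy}(e_{oy},t)\big]\,\rd t.
\]
Since $e_{oy}\subset C_o$, each bracket equals
\[
-\bE\,\big|\bE[u_{oy}(\Phi)\mid Y_{C_o}]-\bE[u_{oy}(\Phi)\mid Y_{e_{oy}}]\big|^2\le0.
\]
As $\Delta_0(I)\ge0$, we can fix $t\in(0,1)$ at which all the brackets vanish. The real and imaginary parts of $u_{oy}(\Phi)$ have the same span as $\Phi_o$ and $\Phi_y$. Therefore
\begin{equation}\label{eq:same}
\bE[\Phi_e\mid Y_{C_o}]=\bE[\Phi_e\mid Y_e]=:\rho_e(Y_e)\qquad\text{whenever }e\ni o.
\end{equation}

The map $\rho_e:\bR^2\to\bR^2$ is explicit. Let $\Sigma$ be the covariance of $\Psi_e$, put $Z=\Sigma^{-1/2}\Phi_e$, and define the smooth convex function
\[
\Lambda_e(v)=\log\bE\exp\big(\sqrt t\,\langle v,Z\rangle-t|Z|^2/2\big).
\]
Then $\Sigma^{-1/2}Y_e$ has density $\re^{\Lambda_e}$ with respect to the standard Gaussian measure. Bayes' rule gives $\rho_e(w)=t^{-1/2}\Sigma^{1/2}\nabla\Lambda_e(\Sigma^{-1/2}w)$. In particular $\rho_e$ is smooth, and the trace of its Jacobian is
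\begin{equation}\label{eq:tau}
\tau_e(w):=\tr D\rho_e(w)=t^{-1/2}\tr\nabla^2\Lambda_e(\Sigma^{-1/2}w).
\end{equation}

\subsubsection*{The trace is the same on all edges}

The vector $\bE[\Phi_{C_o}\mid Y_{C_o}]$ is a solution on $C_o$, and $Y_{C_o}$ has full support among such solutions. So by \eqref{eq:same} and continuity, for every solution $\phi$ on $C_o$, the pairs $\rho_e(\phi_e)$, $e\ni o$, are the restrictions of a single solution on $C_o$. Differentiate at $\phi$, and write $J_y=D\rho_{e_{oy}}(\phi_o,\phi_y)$. Then for every solution $\psi$ on $C_o$,
\begin{equation}\label{eq:glue}
\text{the pairs $J_y(\psi_o,\psi_y)$, $y\sim o$, are the restrictions of a single solution on $C_o$.}
\end{equation}

We claim that $\tr J_y$ does not depend on $y$. If $o$ has degree $2$, restriction to either edge is an isomorphism from the solutions on $C_o$ to $\bR^2$, so the two matrices are conjugate. If $o$ has degree at least $3$, write
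\[
J_y=\begin{pmatrix}\alpha_y&\beta_y\\ \gamma_y&\kappa_y\end{pmatrix},
\]
and take neighbors $y\ne w$ of $o$. The values $\psi_o,\psi_y,\psi_w$ can be prescribed freely. Agreement at $o$ in \eqref{eq:glue} reads $\alpha_y\psi_o+\beta_y\psi_y=\alpha_w\psi_o+\beta_w\psi_w$, so $\alpha_y=\alpha_w$ and $\beta_y=\beta_w=0$. Next take $\psi=\delta_y-\delta_w$. The solution in \eqref{eq:glue} is then $\kappa_y\delta_y-\kappa_w\delta_w$, and the eigenvector equation at $o$ gives $\kappa_y=\kappa_w$. This proves the claim.

Since $\cT$ is connected, for every solution $\phi$ on $\cT$ the number $\tau_e(\phi_e)$ does not depend on $e$.

\subsubsection*{The trace is constant, which forces Gaussianity}

Fix a solution $\phi$ on $\cT$. Differentiating $s\mapsto\tau_e(\phi_e+s\Psi_e)$ at $s=0$ shows that the random variable
\[
L=\langle\nabla\tau_e(\phi_e),\Psi_e\rangle
\]
does not depend on $e$. Thus, for every directed edge $b$, it lies in the real span of $\Re u_b(\Psi)$ and $\Im u_b(\Psi)$. No nonzero element of that span is orthogonal to $u_b(\Psi)$. As there are finitely many types, there is a constant $c>0$ with $|\bE[L\,u_b(\Psi)]|^2\ge c\,\bE L^2$ for all $b$. Lemma~\ref{lem:basis}(2) and Bessel's inequality give
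\[
c\,|\partial B_k(C_o)|\;\bE L^2\le\bE L^2\qquad\text{for all }k.
\]
The tree has no leaves and has infinitely many vertices of degree at least $3$, so $|\partial B_k(C_o)|\to\infty$. Hence $L=0$, and $\nabla\tau_e(\phi_e)=0$ because $\Psi_e$ is nondegenerate. Any pair of values on $e$ extends outward to a solution on $\cT$, so $\tau_e$ is constant.

By \eqref{eq:tau}, the convex function $\Lambda_e$ has constant Laplacian. Each second directional derivative $\partial_v^2\Lambda_e$ is then a nonnegative harmonic function on $\bR^2$, and so is constant by Liouville's theorem. Thus $\Lambda_e$ is a polynomial of degree at most $2$, and $Y_e$ is Gaussian. Dividing characteristic functions shows that $\Phi_e$ is Gaussian. This proves Proposition~\ref{prop:edge}.\qed

\appendix

\section{Passing between finite graphs and the tree}

A uniform pairing gives a simple graph with probability bounded below. This follows by applying \cite{Wormald,Janson} to the independent regular and biregular blocks of the model. Conditioned on being simple, the graph has the law of $\cG(N,\bd)$. The expected number of cycles of length $\ell$ is bounded, since each of the $O(N^\ell)$ candidates appears with probability $O(N^{-\ell})$.

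\begin{lemma}\label{lem:models}
Let $\Phi$ be a typical eigenvector process. Along a sequence of $N$, there are sets $\Omega_N$ of at least $cM_N$ pairings, and labelings $f_\omega$, such that the following hold uniformly over $\omega\in\Omega_N$. The graph is simple and has $o(N)$ cycles of each fixed length, $\distr^*(f_\omega)\to\Phi$, and $\sum_vf_\omega(v)^2=O(N)$.
\end{lemma}

\begin{proof}
Fix a metric for weak convergence. By typicality, the distance from $\Phi$ to the set of all $\distr^*(f)$ tends to $0$ in probability along a sequence of $N$. With the facts above, this gives everything except the last bound.

For fixed $T$, the average of $\min(f_\omega^2,T^2)$ converges uniformly to a limit that is at most $\bE_o\bE\Phi_o^2$. So we may clip $f_\omega$ to $[-T_N,T_N]$, with $T_N\to\infty$ slowly enough that these averages stay bounded. By tightness, this changes only $o(N)$ labels.
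\end{proof}

\begin{lemma}\label{lem:lln}
Consider graphs with degree matrix $\bd$ and $o(N)$ cycles of each fixed length, with labelings $f_N$ such that $\distr^*(f_N)\to\Phi$. Let $Q=F(W)$ with $F$ entire, or $Q=F(A)$ with $F$ continuous. Let $\xi$ be i.i.d.\ standard Gaussian noise. Then $\distr^*(f_N,Q\xi)$ converges in probability to the process $(\Phi,Q\xi)$ on $\cT$, with $\xi$ independent of $\Phi$.
\end{lemma}

\begin{proof}
Test against a bounded Lipschitz function of the labels near the root. The operator $Q$ is a norm limit of polynomials in $W$ or $A$, uniformly over the graphs and $\cT$. An error in norm bounds the mean square error in each entry of $Q\xi$, so we may assume that $F$ is a polynomial.

The empirical average then has $N$ bounded terms, each independent of all but boundedly many others. Its variance is therefore $O(1/N)$. At all but $o(N)$ roots the relevant neighborhood is a tree, and there the mean of the term is a fixed bounded continuous function of the nearby values of $f_N$. So the mean converges to the value on $\cT$.
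\end{proof}

\begin{lemma}\label{lem:exists}
The Gaussian wave is typical.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lln} with $f_N=0$, real noise, and $Q=F(A)$ for $F(s)=\sqrt\eta/|s-\lambda-\ri\eta|$. On $\cT$, the Gaussian process $Q\xi$ has covariance $\Im G(\lambda+\ri\eta)$, so it converges to $\Psi$ as $\eta\downarrow0$. Hence the distance from $\Psi$ to the set of all $\distr^*(f)$ on $\cG(N,\bd)$ tends to $0$ in probability. It then does so almost surely along a subsequence.
\end{proof}

\section{Green's function identities}\label{app:green}

\begin{proof}[Proof of Lemma \ref{lem:basis}]
(1) The Schur complement formula gives $-1/\zeta_b=\lambda+\sum_{b\to b'}\zeta_{b'}$. Its imaginary part is the first claim. If $b=(x,y)$ and the eigenvector equation holds at $y$, the same formula gives
\[
\sum_{w\sim y,\ w\ne x}(\phi_w+\zeta_{yw}\phi_y)=(\lambda\phi_y-\phi_x)-(\lambda+\zeta_b^{-1})\phi_y=-\zeta_b^{-1}(\phi_y+\zeta_b\phi_x).
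\]
This is the second claim.

(2) Work at $z=\lambda+\ri\eta$, where $\Im G=\eta G^*G$. For $b=(x,y)$, let $v_b=G^{(x)}\delta_y$, extended by $0$ at $x$. It is supported on the component of $y$ in $\cT\setminus\{x\}$, and it satisfies
\[
(A-z)v_b=a_b:=\delta_y+G^{(x)}_{yy}\delta_x,\qquad\eta\|v_b\|^2=\Im G^{(x)}_{yy}.
\]
These supports are disjoint for distinct $b\in\partial\Gamma$. Hence $\langle a_{b'},(\Im G)a_b\rangle=\eta\langle v_{b'},v_b\rangle$ equals $\Im G^{(x)}_{yy}$ if $b'=b$, and $0$ otherwise. Now let $\eta\downarrow0$.

(3) If $u_{\partial\Gamma}(\phi)=0$, then by (1) we have $u_b(\phi)=u_{\bar b}(\phi)=0$ on every edge of $\Gamma$. A product of two points of the upper half-plane is never $1$, so $\zeta_b\zeta_{\bar b}\ne1$ and $\phi=0$. By (2), the image under $u_{\partial\Gamma}$ of the support of $\Psi_\Gamma$ spans $\bC^{\partial\Gamma}$. So the map is a bijection, and that support spans all solutions.

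(4) Let $H_k(y)$ be the complex span of the $u_b(\Psi)$ with $b\in\partial_k(o,y)$. These spaces are orthogonal for distinct $y$ by (2), and $H_{k-1}(y)\subset H_k(y)$ by (1). By (3), the values of $\Psi$ on $B_{k-1}(C_o)$ and on $B_k(e_{oy})$ span, respectively,
\[
\bigoplus_{w\sim o}H_{k-1}(w)\qquad\text{and}\qquad H_k(y)\oplus\bigoplus_{w\sim o,\ w\ne y}H_{k-1}(w).
\]
So after we subtract their conditional means given the values on $B_{k-1}(C_o)$, the values on $B_k(e_{oy})$ lie in $H_k(y)$. For distinct $y$ these residuals are uncorrelated and jointly Gaussian, hence independent.
\end{proof}

\end{document}
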